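# Recurrence and the admissibility of predictive densities in arbitrary models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when a formal Bayes predictive density can be improved under Kullback–Leibler loss. For any dominated i.i.d. model, any sample size and any prior with finite predictive risk, we prove that an improvement by a bounded factor exists if and only if Eaton's Markov chain is transient. The improvement is explicit. For models generated by a connected Lie group, the best equivariant predictor is therefore inadmissible, for every error law, whenever the group grows faster than quadratically. Otherwise it is admissible under a moment condition. For a normal mean we prove the predictive analogue of Brown's 1971 theorem. A counterexample shows that recurrence alone does not exclude unbounded improvements.

## 1. The problem and previous results

Brown [4] proved that a formal Bayes estimator of a normal mean with bounded risk is admissible exactly when an associated diffusion is recurrent. For general models, Eaton [6] introduced a Markov chain whose recurrence is sufficient for almost admissibility under quadratically regular losses. His theorem gives no necessary condition and does not cover Kullback–Leibler (KL) loss.

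For KL prediction, finite-sample admissibility has been decided one model at a time.

- **Normal.** The best equivariant predictor is inadmissible for $d\ge3$ [8, 11] and admissible for $d\le2$ [5, 17]. With unknown variance it is inadmissible even in low dimension [3, 10]. For general priors, Brown, George and Xu [5] proved a complete class theorem and sufficient conditions for admissibility.
- **Poisson.** Komaki [12, 14] improved on the Jeffreys predictor for $d\ge3$.
- **Gamma.** Komaki [15] proved admissibility for one scale parameter. Li and Komaki [16] proved inadmissibility for three or more.
- **Infinitely divisible location models.** For one observation and a target with the same law, Takanashi and McAlinn [19] state that the flat-prior predictor is admissible exactly when an associated Lévy process is recurrent. Theorem 4 below shows that one direction of this statement needs an extra hypothesis.

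To my knowledge, the results for general models are only asymptotic [1, 13]. In particular, it was not known whether the best equivariant predictor is inadmissible in a general location family with $d\ge3$, or in a general location–scale family. We answer both questions through a criterion valid in every model.

### The idea

Our use of a superharmonic function parallels Komaki's proof for Poisson processes with different durations [14]. He cuts time into infinitesimal pieces and uses a Poisson identity to move one count from the future into the data. In his notation, the central computation says that $u(z)=K(\gamma t,z+\beta,\beta_\cdot-1)$ satisfies

$$\sum_i\gamma_it_i\Big[(z_i+\beta_i)\{u(z+\delta_i)-u(z)\}+z_i\{u(z-\delta_i)-u(z)\}\Big]\le0 .$$

Thus his generalized beta function is superharmonic for a chain that *deletes observed points and inserts predicted points*. Concavity of the logarithm then gives domination.

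Such a chain exists in every model. Exchangeability plays the role of the Poisson identity, and a potential of the chain that of the beta function. The Efron–Stein inequality then compares this chain with Eaton's.

## 2. Results

All spaces are standard Borel. Given $\theta\in\Theta$, the variables $Z_1,\dots,Z_n,Y$ are independent, with laws $P_{1,\theta},\dots,P_{n,\theta},Q_\theta$. We observe $X=(Z_1,\dots,Z_n)$, whose law is $P_\theta$. The densities $p_\theta(x)$ of $X$ and $q_\theta(y)$ of $Y$, with respect to σ-finite measures $dx$ and $dy$, are jointly measurable.

A predictor is a conditional probability density $g(y\mid x)$. Its risk is

$$R(\theta,g)=E_\theta\log\frac{q_\theta(Y)}{g(Y\mid X)}.$$

A predictor is admissible if no other has risk at most as large everywhere and smaller somewhere. For a σ-finite prior $\pi$, put

$$m(x)=\int p_\theta(x)\,\pi(d\theta),\qquad M(dx)=m(x)\,dx,\qquad \hat p(y\mid x)=\int q_\theta(y)\,\pi(d\theta\mid x).$$

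**Standing assumption.** For every $\theta$, we have $0<m(X)<\infty$ $P_\theta$-a.s. and $R(\theta,\hat p)<\infty$.

Where $m\notin(0,\infty)$, we define the posterior arbitrarily. Note that $M$ is σ-finite and that $P_\theta\ll M$ for every $\theta$.

The inadmissibility results require the target to be as informative as each single observation.

**Condition (I).** For each $i$ there is a Markov kernel $\Gamma_i$, not depending on $\theta$, with $\int\Gamma_i(y,\cdot)\,Q_\theta(dy)=P_{i,\theta}$.

Condition (I) holds when the data are i.i.d. and $Y$ consists of one or more further observations. It also holds for several samples of unequal sizes, if $Y$ contains a new observation from each.

The data may be replaced by a sufficient statistic. This does not change the posterior, and averaging a predictor given the statistic does not increase its risk. Hence (I) covers normal, Poisson and gamma models with arbitrary covariances, durations or shapes. One splits the data into $n$ sufficiently small pieces, and $\Gamma_i$ adds noise, thins, or multiplies by beta variables.

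*Eaton's chain* moves from $\theta$ to $\theta'$ by drawing $X\sim P_\theta$ and then $\theta'\sim\pi(\cdot\mid X)$. It is reversible with respect to $\pi$. We call a chain $(W_t)$ with σ-finite reversible measure $\lambda$ *recurrent* if, for every $\lambda$-integrable $b$ with values in $(0,1]$,

$$\sum_t b(W_t)=\infty\quad\text{a.s., from $\lambda$-a.e. starting point.}$$

Otherwise we call it *transient*. Irreducibility is not assumed.

**Theorem 1 (all models).** Under (I), the following are equivalent.

(a) Eaton's chain is transient.

(b) $\hat p$ is dominated by a predictor $g$ with $\hat p/2\le g\le2\hat p$.

(c) $\hat p$ is dominated by a predictor $g$ with $g\le C\hat p$ for some constant $C$.

In particular, admissibility implies recurrence. The predictor in (b) is given by (1) and (3) below. If the $P_\theta$ are mutually absolutely continuous, it is strictly better at every $\theta$.

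In a *group model*, $\Theta=G$ is a connected Lie group acting on the sample spaces. The law of $(X,Y)$ under $\theta$ is the image under $\theta$ of its law under the identity $e$. We assume that, after discarding an invariant null set, there is a measurable $G$-valued estimator $T$ with $T(\gamma x)=\gamma T(x)$.

Let $\pi$ be right Haar measure, so that $\hat p$ is the best equivariant predictor (see [17]). Let $|\gamma|$ be the word length with respect to a compact symmetric neighbourhood of $e$, and put $V(r)=\pi\{|\gamma|\le r\}$.

**Theorem 2 (group models).**

(a) If (I) holds and $V(r)$ is not $O(r^2)$, then $\hat p$ is inadmissible.

(b) Suppose that $V(r)=O(r^D)$ with $D\in\{1,2\}$, and that

$$\sum_{k\ge1}\Big[2^{kD}\,E_e\log\big(1+4^{-k}|T|^2\big)\Big]^{-1}=\infty .$$

Then $\hat p$ is admissible.

In particular, if (I) holds and $E_e|T|^2<\infty$, then $\hat p$ is admissible if and only if $G$ has at most quadratic growth.

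For i.i.d. sampling, subject to the standing assumption, this gives the following.

- With three or more location parameters, or three or more scale parameters, $\hat p$ is inadmissible for **every** error law.
- In **every** location–scale family with $n\ge2$, even on the line, $\hat p$ is inadmissible, because the group has exponential growth.
- With one or two location parameters, $\hat p$ is admissible whenever some equivariant estimator has finite variance. The same holds for scale parameters on the logarithmic scale.

The theorem also gives admissibility for two gamma scale parameters with arbitrary shapes, the case between [15] and [16].

**Theorem 3 (Brown's theorem for prediction).** Let $X\sim N_d(\theta,I)$ and $Y\sim N_d(\theta,\Sigma)$, with $\Sigma$ positive definite. Let $\pi\ne0$ have everywhere finite marginal $m$. Then $\hat p$ has bounded risk if and only if $\nabla\log m$ is bounded. In that case the following are equivalent.

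(a) $\hat p$ is admissible under KL loss.

(b) Eaton's chain is recurrent.

(c) The diffusion with generator $\Delta+\nabla\log m\cdot\nabla$ is recurrent.

(d) The posterior mean is admissible under squared error loss.

**Theorem 4 (sharpness).**

(a) There is a symmetric infinitely divisible location family on $\mathbb R$, with $n=1$ and $Y$ distributed as $X$, for which the flat-prior predictor has finite risk and is inadmissible although Eaton's chain is recurrent.

(b) There are a model and a prior for which Eaton's chain is transient, but the posterior mean of every bounded function is admissible under squared error loss.

By (a), the bound $g\le C\hat p$ cannot be dropped from Theorem 1. By (b), the converse of Eaton's theorem fails for squared error, although it holds for KL loss.

Our dominating predictors, unlike those in [11, 14, 16], need not be Bayes, and we do not claim that they are admissible. Below, $C$ and $c$ denote positive constants that may change from line to line.

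## 3. Three Markov chains

Let $\mathsf P$ be a Markov kernel reversible with respect to $\lambda$, and put

$$\mathcal E_{\mathsf P}(f)=\tfrac12\iint\big(f(x)-f(x')\big)^2\,\lambda(dx)\,\mathsf P(x,dx').$$

A *cutoff sequence* is a sequence $f_k\in L^2(\lambda)$ with $0\le f_k\le1$ and $f_k\to1$ a.e. The next lemma is classical (compare [7, §1.6]). We prove the form that we need.

**Lemma 1.** $\mathsf P$ is recurrent if and only if $\mathcal E_{\mathsf P}(f_k)\to0$ for some cutoff sequence. If $\mathsf P$ is transient, there is a function $u$ with values in $[1,2]$ such that $\mathsf Pu\le u$ everywhere, strictly on a set of positive measure.

*Proof.* Fix an integrable $b$ with values in $(0,1]$. Put $w_0=1$ and $w_{k+1}=\mathsf Pw_k/(1+b)$. Then $w_k$ decreases to the function $w$ in

$$w(x)=E_x\prod_{t\ge0}\frac1{1+b(W_t)},\qquad u:=2-w. \tag{1}$$

We have $w(x)=0$ exactly when $\sum_tb(W_t)=\infty$ a.s. from $x$. Also $\mathsf Pw=(1+b)w$, so $u-\mathsf Pu=bw$. This proves the second assertion.

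Suppose that $w=0$ a.e., and put $f_k=1-w_k$. Then $(1+b)f_{k+1}=b+\mathsf Pf_k$, so $f_k$ is integrable by induction. Since $f_k\le f_{k+1}$, we get $f_k-\mathsf Pf_k\le bw_k$. Hence

$$\mathcal E_{\mathsf P}(f_k)=\int f_k(f_k-\mathsf Pf_k)\,d\lambda\le\int bw_k\,d\lambda\to0 .$$

Conversely, for $f\in L^2(\lambda)$, integrate

$$2f(x)f(x')\le f(x)^2\frac{u(x')}{u(x)}+f(x')^2\frac{u(x)}{u(x')}$$

and use reversibility. This gives $\mathcal E_{\mathsf P}(f)\ge\int f^2\,bw/u\,d\lambda$. If the energies of a cutoff sequence tend to $0$, Fatou's lemma gives $w=0$ a.e., for every $b$. ∎

Let $\Lambda(d\theta,dx,dy)=\pi(d\theta)P_\theta(dx)Q_\theta(dy)$. Write $\mathsf A$ for Eaton's chain. Write $\mathsf B$ for its conjugate $x\to\theta\to x'$, studied by Hobert and Robert [9].

The *exchange chain* replaces a uniformly chosen observation by a draw from its predictive distribution:

$$\mathsf SF(x)=\frac1n\sum_{i=1}^n\iint F(x^{i\leftarrow z})\,P_{i,\theta}(dz)\,\pi(d\theta\mid x).$$

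Here $x^{i\leftarrow z}$ is $x$ with its $i$th entry replaced by $z$.

**Lemma 2.** The chains $\mathsf B$ and $\mathsf S$ are reversible with respect to $M$. The three chains are all recurrent or all transient. If they are recurrent, there are cutoff sequences $f_k(\theta)$ and $F_k(x)$ with $\int(f_k-F_k)^2\,d\Lambda\to0$.

*Proof.* Given $\theta$, let $X'=(Z_1',\dots,Z_n')$ be an independent copy of $X$. The pairs $(X,X')$ and $(X,X^{i\leftarrow Z_i'})$ are exchangeable. Integrating over $\pi$ proves reversibility. Moreover,

$$\mathcal E_{\mathsf A}(f)=\int\operatorname{Var}(f(\theta)\mid x)\,dM,\qquad \mathcal E_{\mathsf B}(F)=\int\operatorname{Var}_\theta F(X)\,d\pi .$$

For $F(x)=E[f(\theta)\mid x]$ we therefore have

$$\mathcal E_{\mathsf B}(F)\le\int(f-F)^2\,d\Lambda=\mathcal E_{\mathsf A}(f).$$

The symmetric statement holds for $f(\theta)=E_\theta F(X)$. Both operations preserve cutoff sequences, by Jensen's inequality and dominated convergence. By Lemma 1, this proves the claims about $\mathsf A$ and $\mathsf B$.

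Finally,

$$\mathcal E_{\mathsf S}(F)=\frac1n\int\sum_iE_\theta\operatorname{Var}_\theta\big(F(X)\mid Z_j,\ j\ne i\big)\,d\pi .$$

Each summand is at most $\operatorname{Var}_\theta F$. By the Efron–Stein inequality, their sum is at least $\operatorname{Var}_\theta F$. Thus

$$n^{-1}\mathcal E_{\mathsf B}\le\mathcal E_{\mathsf S}\le\mathcal E_{\mathsf B}, \tag{2}$$

and Lemma 1 applies again. ∎

## 4. Transience gives an improvement

We prove (a)⇒(b) of Theorem 1. By Lemma 2, $\mathsf S$ is transient. Take $u$ from Lemma 1, applied to $\mathsf S$, and define

$$U(x,y)=\frac1n\sum_{i=1}^n\int u(x^{i\leftarrow z})\,\Gamma_i(y,dz),\qquad g(y\mid x)=\hat p(y\mid x)\,\frac{U(x,y)}{\mathsf Su(x)} . \tag{3}$$

By (I), $\int U(x,y)\hat p(y\mid x)\,dy=\mathsf Su(x)$, so $g$ is a predictor. Both $U$ and $\mathsf Su$ lie in $[1,2]$, so $\hat p/2\le g\le2\hat p$.

Fix $\theta$ and draw $Z\sim\Gamma_i(Y,\cdot)$. Then $Z$ has law $P_{i,\theta}$ and is independent of $X$. Hence $X^{i\leftarrow Z}$ has the same law as $X$. Jensen's inequality now gives

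$$E_\theta\log U(X,Y)\ge E_\theta\log u(X).$$

Therefore

$$R(\theta,\hat p)-R(\theta,g)\ \ge\ E_\theta\log\frac{u(X)}{\mathsf Su(X)}\ \ge\ \tfrac12E_\theta\big[u(X)-\mathsf Su(X)\big]\ \ge\ 0 .$$

The set $\{u>\mathsf Su\}$ has positive $M$-measure. It thus has positive $P_\theta$-measure for some $\theta$, and for all $\theta$ under mutual absolute continuity. ∎

The predictor (3) is a version of Doob's transform, and $\log(u/\mathsf Su)$ is the integrand of the Donsker–Varadhan functional, whose continuous-time form appears in [19]. Li and Komaki [16] combine Jensen's inequality with a potential in a similar way, using the beta–gamma decomposition.

## 5. Recurrence prevents improvement

For $\alpha,\beta\ge0$, let $j(\alpha,\beta)=\alpha\log(\alpha/\beta)-\alpha+\beta$, with the usual conventions at $0$. This function is jointly convex. Maximizing over $t$ shows that

$$\alpha t\le j(\alpha,\beta)+\beta(e^t-1). \tag{4}$$

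For $a,b>0$, let $\Psi(a,b)=|a-b|\,(1+\log^+(a/b))^{1/2}$. Then

$$(a-b)^2\le j(a^2,b^2)\le C\,\Psi(a,b)^2 . \tag{5}$$

By homogeneity it suffices to check this for $b=1$. The lower bound follows from $\log a\ge1-1/a$, and it remains true if $a$ or $b$ vanishes. For the upper bound, the ratio $j(a^2,1)/\Psi(a,1)^2$ is continuous off $a=1$ and has limits $1,2,2$ at $a=0,1,\infty$.

Define the *entropic energy*

$$\mathcal J_{\mathsf P}(f)=\iint j\big(f(x)^2,f(x')^2\big)\,\lambda(dx)\,\mathsf P(x,dx').$$

The following variant of Blyth's method does not use (I).

**Lemma 3.** Suppose that $R(\theta,g)\le R(\theta,\hat p)$ for all $\theta$. The two risk functions coincide if either of the following holds.

(i) Eaton's chain is recurrent and $g\le C\hat p$.

(ii) $\mathsf A$ or $\mathsf B$ has a cutoff sequence with bounded entropic energy.

In particular, (ii) implies that $\hat p$ is admissible.

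*Proof.* Put

$$s=\sqrt{g/\hat p}-1,\qquad H(x)=\int\big(\sqrt g-\sqrt{\hat p}\big)^2\,dy\le2 .$$

Under $\Lambda$, the conditional density of $Y$ given $x$ is $\hat p$. So $s$ is defined $\Lambda$-a.e., and

$$E[s\mid x]=-H(x)/2,\qquad E[s^2\mid x]\le H(x).$$

Both risks are finite, so the hypothesis gives

$$E_\theta s\ge E_\theta\log(1+s)\ge0\quad\text{for all }\theta .$$

Since every $P_\theta\ll M$, it suffices to prove that $H=0$ $M$-a.e.

(i) Here $s$ is bounded. Take $f_k,F_k$ from Lemma 2, and put

$$e_k=\int(f_k-F_k)^2\,d\Lambda,\qquad I_k=\int F_k^2H\,dM<\infty .$$

Expand $f_k^2=F_k^2+2F_k(f_k-F_k)+(f_k-F_k)^2$. By Cauchy–Schwarz,

$$0\le\int f_k^2s\,d\Lambda\le-\tfrac12I_k+2\sqrt{e_kI_k}+\|s\|_\infty e_k\le-\tfrac14I_k+(4+\|s\|_\infty)e_k .$$

Hence $I_k\to0$, and Fatou's lemma gives $H=0$ a.e.

(ii) If $f_k$ is the given sequence for $\mathsf A$, put $\alpha_k=f_k^2$ and $\beta_k(x)=E[\alpha_k(\theta)\mid x]$. If $F_k$ is the given sequence for $\mathsf B$, put $\beta_k=F_k^2$ and $\alpha_k(\theta)=E_\theta\beta_k(X)$.

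In either case, $\alpha_k$ and $\beta_k$ are integrable, lie in $[0,1]$, and tend to $1$ a.e. By convexity of $j$,

$$J:=\sup_k\int j(\alpha_k,\beta_k)\,d\Lambda<\infty .$$

By (4), $\alpha_k\log(1+s)\le j(\alpha_k,\beta_k)+\beta_ks$. The right side is integrable, because $E[|s|\mid x]\le\sqrt2$. Integration gives

$$0\le J-\tfrac12\int\beta_kH\,dM .$$

By Fatou's lemma, $\int H\,dM\le2J$. Thus $s\in L^2(\Lambda)$.

By (5), $(\alpha_k-\beta_k)^2\le4j(\alpha_k,\beta_k)$. So $\alpha_k-\beta_k$ is bounded in $L^2(\Lambda)$ and tends to $0$ a.e. It therefore tends to $0$ weakly. Consequently,

$$0\le\int\alpha_ks\,d\Lambda=\int(\alpha_k-\beta_k)s\,d\Lambda-\tfrac12\int\beta_kH\,dM\ \longrightarrow\ -\tfrac12\int H\,dM ,$$

and $H=0$ a.e. ∎

Part (i) proves (c)⇒(a) of Theorem 1. Since (b)⇒(c) is trivial, **Theorem 1 is proved.**

## 6. Group models

We first give a test for admissibility that applies in any model.

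**Lemma 4.** Let $\rho:\Theta\to[1,\infty)$ be measurable, with $\pi\{\rho\le r\}\le Cr^D$ for all $r$, where $D\in\{1,2\}$. Suppose that, for $\pi$-a.e. $\theta$, one step of Eaton's chain satisfies

$$E\Big[\log\Big(1+\frac{(\rho(\theta')-\rho(\theta))^2}{r^2}\Big)\,\Big|\,\theta\Big]\le L(r)<\infty .$$

If $\sum_k[2^{kD}L(2^k)]^{-1}=\infty$, then $\hat p$ is admissible.

*Proof.* The function $\psi(t)=\Psi(t,1)$ is convex. It equals $1-t$ on $(0,1]$ and has right derivative $1$ at $t=1$. For $t>1$, with $\ell=1+\log t$,

$$\psi''(t)=\frac{t+1}{2t^2\ell^{1/2}}-\frac{t-1}{4t^2\ell^{3/2}}>0 .$$

So $\Psi(a,b)=b\,\psi(a/b)$ is jointly convex.

Put $r_k=2^k$ and $\varphi_k=(1+\rho/r_k)^{-2}$. Fix $N$. By divergence of the series, there are finitely many weights $c_k\ge0$, with $k\ge N$, such that

$$\sum_kc_k=1,\qquad c_k\,r_k^DL(r_k)\le1 .$$

The function $f_N=\sum_kc_k\varphi_k$ lies in $L^2(\pi)$ and satisfies $\varphi_N\le f_N\le1$. So $(f_N)$ is a cutoff sequence.

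For a pair $\theta,\theta'$, put $t=\min(\rho(\theta),\rho(\theta'))$ and $\delta=|\rho(\theta)-\rho(\theta')|$. The larger of $\varphi_k(\theta)$ and $\varphi_k(\theta')$ is $(1+t/r_k)^{-2}$. Its ratio to the smaller is at most $(1+\delta/r_k)^2$. Hence

$$\begin{aligned}\Psi(\varphi_k(\theta),\varphi_k(\theta'))^2&\le(1+t/r_k)^{-4}\min(1,4\delta^2/r_k^2)\,\big(1+2\log(1+\delta/r_k)\big)\\&\le C(1+t/r_k)^{-4}\log(1+\delta^2/r_k^2).\end{aligned}$$

Let $\omega_k(t)=\min(t/r_k,r_k/t)^{1/2}$, so that $\sum_k\omega_k(t)\le C$. Convexity of $\Psi$ and Cauchy–Schwarz give

$$\Psi(f_N(\theta),f_N(\theta'))^2\le C\sum_kc_k^2\,\frac{\log(1+\delta^2/r_k^2)}{\omega_k(t)\,(1+t/r_k)^4}.$$

The right side is symmetric in $\theta,\theta'$. By reversibility, its integral is at most twice the integral with $t$ replaced by $\rho(\theta)$. Summing over the shells $2^{l-1}r_k<\rho\le2^lr_k$ gives

$$\int\frac{d\pi}{\omega_k(\rho)(1+\rho/r_k)^4}\le Cr_k^D\sum_{l\in\mathbb Z}2^{\,lD+|l|/2-4\max(l,0)}\le Cr_k^D .$$

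By (5), therefore,

$$\mathcal J_{\mathsf A}(f_N)\le C\sum_kc_k^2\,r_k^DL(r_k)\le C,$$

uniformly in $N$. Lemma 3(ii) applies. ∎

**Proof of Theorem 2.** Write $X=\theta\varepsilon$ with $\varepsilon\sim P_e$. Put $\xi=T(\varepsilon)$ and $a=\xi^{-1}\varepsilon=T(X)^{-1}X$.

Since $T(X)=\theta\xi$, right invariance shows that $(T(X),\varepsilon)$ has law $\pi\otimes P_e$ under $\Lambda$. Observing $X$ is equivalent to observing $(T(X),a)$. So the posterior law of $\xi$ is its $P_e$-conditional law given $a$.

Thus, for $\pi$-a.e. $\theta$, one step of Eaton's chain is

$$\theta'=\theta\,\xi\,\xi'^{-1},$$

where $\xi'$ is a conditionally independent copy of $\xi$ given $a$. This is a random walk on $G$. Its step law is absolutely continuous, because posteriors are. The closed subgroup generated by its support thus has positive Haar measure. It is therefore open, and equals $G$ by connectedness.

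(a) Baldi's theorem [2] states that a connected Lie group carries a recurrent random walk whose support generates a dense subgroup only if the group has at most quadratic growth. So our walk is transient in the usual sense: the expected number of visits to each compact set is finite. By the strong Markov property at the first visit, this expectation is bounded uniformly in the starting point.

Take compact sets $C_l\uparrow G$ and put $b=\sum_l\eta_l1_{C_l}$. For sufficiently small $\eta_l>0$, the function $b$ is integrable, takes values in $(0,1]$, and has finite expected sum along the walk. So Eaton's chain is transient, and Theorem 1 applies.

(b) Take $\rho(\theta)=1+|\theta|$. Then $|\rho(\theta')-\rho(\theta)|\le|\xi|+|\xi'|$, and $\xi'$ has the same law as $\xi$. Since

$$\log\big(1+(v+v')^2\big)\le2\log(1+v^2)+2\log(1+v'^2),$$

Lemma 4 applies with $L(r)=4E_e\log(1+|T|^2/r^2)$. If $E_e|T|^2<\infty$, then $L(r)=O(r^{-2})$ and the series diverges. ∎

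## 7. The normal model

**Proof of Theorem 3.** Let $\phi$ be the standard normal density. We use the identity

$$E\big[e^{z\cdot(\theta-x)}\mid x\big]=e^{|z|^2/2}\,\frac{m(x+z)}{m(x)}. \tag{6}$$

*Step 1: bounded risk implies that $\nabla\log m$ is bounded.* Let $R_0$ bound the risk. Choose $a$ so that the ball $B(\theta,a)$ has probability at least $1/2$ under both $P_\theta$ and $Q_\theta$. By Markov's inequality, for each $\theta$ there is $x_\theta\in B(\theta,a)$ with

$$\mathrm{KL}\big(Q_\theta\,\|\,\hat p(\cdot\mid x_\theta)\big)\le2R_0+1 .$$

The inequality $\mathrm{KL}(Q\|P)\ge Q(A)\log(1/P(A))-\log2$ shows that $\hat p(\cdot\mid x_\theta)$ gives $B(\theta,a)$ mass at least some $c>0$, independent of $\theta$.

Choose $a'$ so that $Q_\eta(B(\theta,a))\le c/2$ whenever $|\eta-\theta|\ge a'$. Then $\pi(B(\theta,a')\mid x_\theta)\ge c/2$. Hence

$$m(x_\theta)\le\frac2c\,\pi(B(\theta,a'))\le C\,m(x)\qquad\text{whenever }|x-\theta|\le a+1 .$$

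Fix $x$ with $\nabla m(x)\ne0$. Let $\nu$ be the unit vector in that direction, and take $\theta=x+(a+1)\nu$ and $z=x_\theta-x$. Then $z\cdot\nu\ge1$ and $|z|\le2a+1$.

The logarithm of (6) is convex in $z$, vanishes at $0$, and has gradient $\nabla\log m(x)$ there. So

$$|\nabla\log m(x)|\le z\cdot\nabla\log m(x)\le\log C+(2a+1)^2/2 .$$

*Step 2: consequences of $|\nabla\log m|\le c_0$.* We have $m(x+z)\le e^{c_0|z|}m(x)$. By (6), $E[|\theta-x|^2\mid x]$ is bounded in $x$. Convexity of KL divergence gives

$$R(\theta,\hat p)\le\tfrac12E\big[(\theta'-\theta)^{\top}\Sigma^{-1}(\theta'-\theta)\mid\theta\big]\le C .$$

This completes the proof of the first assertion.

The chain $\mathsf B$ has transition density $\mathsf b(x,x')=E[\phi(x'-\theta)\mid x]$. It satisfies

$$c\,1_{\{|z|\le1\}}\le\mathsf b(x,x+z)\le e^{-|z|^2/4+c_0|z|/2}. \tag{7}$$

The lower bound follows from Jensen's inequality and the second moment bound. For the upper bound, use $\phi(v)\le e^{|t|^2/2-t\cdot v}$ with $t=z/2$, followed by (6).

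*Step 3: the equivalences.* Brown's theorem [4, Theorem 3.1.1] gives (c)⇔(d) when $\nabla\log m$ is bounded. By [7, Theorem 1.6.3], (c) holds exactly when there is a weakly differentiable cutoff sequence in $L^2(M)$ with $\int|\nabla f_k|^2\,dM\to0$.

(a)⇒(b). Choose $n$ so that $nI-\Sigma$ is positive definite. Regard $X$ as the mean of $n$ independent $N_d(\theta,nI)$ variables. It is sufficient for them, and (I) holds by adding noise to $Y$. Apply Theorem 1.

(b)⇒(c). By Lemmas 1 and 2, there are cutoffs $F_k$ with $\mathcal E_{\mathsf B}(F_k)\to0$. Let $\chi$ be a smooth probability density supported in the unit ball. Then $f_k=F_k*\chi$ is a cutoff sequence, and

$$\nabla f_k(x)=\int\big(F_k(x-z)-F_k(x)\big)\nabla\chi(z)\,dz .$$

Cauchy–Schwarz and (7) give $\int|\nabla f_k|^2\,dM\le C\,\mathcal E_{\mathsf B}(F_k)\to0$.

(c)⇒(a). Take nonzero cutoffs $f_k$ with $\int|\nabla f_k|^2\,dM\to0$. Let $\kappa(z)\propto e^{-(c_0+1)|z|}$ be a probability density, and put $F_k=(f_k^2*\kappa)^{1/2}$. Since $\kappa*m\le Cm$, this is a cutoff sequence. It satisfies

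$$\frac{F_k(x)}{F_k(x+z)}\le e^{(c_0+1)|z|/2},\qquad|\nabla F_k|^2\le|\nabla f_k|^2*\kappa ,$$

where the second inequality is Cauchy–Schwarz. Integrating along segments gives

$$\int\big(F_k(x+z)-F_k(x)\big)^2\,dM\le|z|^2e^{c_0|z|}\int|\nabla F_k|^2\,dM\le C|z|^2e^{c_0|z|}\int|\nabla f_k|^2\,dM .$$

By (5) and (7),

$$\mathcal J_{\mathsf B}(F_k)\le C\int(1+|z|)|z|^2e^{-|z|^2/4+3c_0|z|/2}\,dz\ \int|\nabla f_k|^2\,dM\ \longrightarrow\ 0 .$$

Lemma 3(ii) gives (a). ∎

## 8. The counterexamples

**Proof of Theorem 4(a).** The construction uses rare, very long jumps, as in Shepp's recurrent walks [18].

For a rapidly increasing sequence $3\le L_1<L_2<\cdots$, put $a_k=2^{-k}/\log L_k$. Let $N_k\sim\text{Poisson}(a_k)$ be independent, and set

$$W=1+\sum_kN_kL_k^2,\qquad\varepsilon\mid W\sim N(0,W).$$

The law of $\varepsilon$ is symmetric and infinitely divisible. Let $p$ be its density. Take $X=\theta+\varepsilon$ and $Y=\theta+\varepsilon'$, with $\varepsilon'$ an independent copy of $\varepsilon$.

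Under the flat prior, $\hat p(y\mid x)=\mu(y-x)$ with $\mu=p*p$. Eaton's chain is the random walk with step density $\mu$. Both $p$ and $\mu$ are symmetric and unimodal, so both are at most $1/(2|z|)$ at $z$.

*Finite risk.* Let $\kappa$ be the standard Cauchy density. Since $p\le1$, Gibbs' inequality gives $R(\theta,\hat p)\le-E\log\kappa(\varepsilon'-\varepsilon)$. This is finite because

$$E\log W\le\sum_ka_k\log(1+L_k^2)<\infty .$$

*Choice of the sequence.* The event

$$A_k=\{L_k\le|\varepsilon|\le2L_k,\ |\varepsilon'|\le1\}$$

has probability at least $c_1a_k$, for an absolute constant $c_1\in(0,1)$. To see this, restrict to the event that $N_k=1$ and all other Poisson variables in $\varepsilon$ and $\varepsilon'$ vanish.

Put $\eta=c_1/48$ and $\ell_k=L_k^{1/4}$. Also put $v_k=2+2\sum_{i\le k}a_iL_i^2$ and $r_k=kv_k$. Choose the $L_k$ recursively so that

$$\ell_k\ge2^{k+5}/\eta,\qquad\ell_{k+1}\ge3L_k,\qquad\log L_{k+1}\ge kr_k .$$

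*Recurrence.* A step of the walk contains a jump of index greater than $k$ with probability at most $2/\log L_{k+1}$. Conditionally on no such jump, it has mean $0$ and variance $v_k$. So the cutoffs $f_k(x)=(1-|x|/r_k)_+$ satisfy

$$\mathcal E_{\mathsf A}(f_k)\le\tfrac12v_k\|f_k'\|_2^2+\frac{2\|f_k\|_2^2}{\log L_{k+1}}\le\frac3k .$$

By Lemma 1, the chain is recurrent.

*Inadmissibility.* Let $k(x)=\min\{k\ge1:|x|\le\ell_k\}$ and $\delta(x)=\eta2^{-k(x)}$. Define

$$g(y\mid x)=(1-\delta(x))\,\mu(y-x)+\delta(x)\,\kappa(y).$$

Since $\delta\le1/2$,

$$\log\frac{g(Y\mid X)}{\hat p(Y\mid X)}\ge-2\delta(X)+\log^+\frac{\delta(X)\kappa(Y)}{\mu(Y-X)} .$$

Fix $\theta$ and put $k=k(\theta)$. On $A_k$ we have

$$\delta(X)\ge\eta2^{-k-1},\qquad\kappa(Y)\ge\frac1{16L_k^{1/2}},\qquad\mu(Y-X)\le\frac1{L_k}.$$

So the ratio inside $\log^+$ is at least $\ell_k$ on $A_k$. That term therefore has expectation at least $c_1a_k\log\ell_k=c_12^{-k}/4$.

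If $k\ge3$, then $|\theta|>\ell_{k-1}$. The bound on $p$ gives

$$P_\theta(|X|\le\ell_{k-2})\le2\ell_{k-2}/\ell_{k-1}\le2^{-k}.$$

Off this event, $k(X)\ge k-1$. Hence $E_\theta\delta(X)\le3\eta2^{-k}$, and this bound is immediate for $k\le2$. Therefore, for every $\theta$,

$$R(\theta,\hat p)-R(\theta,g)\ge(c_1/4-6\eta)\,2^{-k}=c_12^{-k}/8>0 .\qquad∎$$

This example satisfies the hypotheses of [19, Theorem 2]. So the implication from recurrence to admissibility stated there fails without a further condition, such as the one in Theorem 2(b).

**Proof of Theorem 4(b).** Let $\Theta=\{1,2,\dots\}$ and $\pi\{k\}=3^k$. Let $X=\theta+1$ with probability $2^{-\theta}$, and $X=\theta$ otherwise.

The pairs $(\theta,x)=(k,k)$ and $(k,k+1)$ each have $\Lambda$-mass at least $(3/2)^k$. Every $f\in L^2(\pi)$ tends to $0$. Telescoping and Cauchy–Schwarz give

$$f(1)^2\le C\int(f-F)^2\,d\Lambda\qquad\text{for every }F .$$

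By Lemma 2, Eaton's chain is transient.

Now consider estimating $h(\theta)$, where $|h|\le1$. Let $\pi_N$ be the finite prior with mass $3^k$ at $k\le N$ and mass $3^N2^{N-k}$ at $k>N$.

The posteriors under $\pi$ and $\pi_N$ agree for $x\le N$. For $x>N$, both put mass at most $4\cdot2^{-N}$ on $x-1$ and the rest on $x$. The two posterior means of $h$ thus differ by at most $8\cdot2^{-N}$.

The $\pi_N$-marginal mass of $\{x>N\}$ is at most $2\cdot3^N$. So the $\pi$-posterior mean has $\pi_N$-integrated risk within $128(3/4)^N$ of the minimum.

A dominating estimator with gain $\epsilon>0$ at $\theta_0$ would force this gap to be at least $3^{\theta_0}\epsilon$ for all $N\ge\theta_0$. This is impossible. ∎
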